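\documentclass[a4paper, 11pt, reqno]{amsart}
\usepackage{amssymb, amsmath}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\trop{\mathbb{T}}
\newcommand\tp{\mathsf{t}}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Top}{Top}
\DeclareMathOperator{\GL}{GL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{Nonlinear tropical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the subgroups of the semigroup of all order preserving, additively homogeneous maps of $\R^n$. Every such group has a representation by invertible tropical matrices of size at most $n$, which records displacements up to a bounded error and whose kernel has orbits of size at most $n^n$. This yields a complete characterisation of the finitely generated groups which occur. The proof rests on a rigidity theorem valid for every finite dimensional norm: the isometry group of an arbitrary closed subset acts, with compact kernel and asymptotically unchanged displacements, by affine isometries on a linear subspace. We also prove that compact homogeneous subsets are manifolds. It follows that Bieberbach's theorem holds for arbitrary subsets of finite dimensional normed spaces, and that every bounded orbit of a nonexpansive map, in any finite dimensional norm or Hilbert geometry, is asymptotically quasi-periodic.
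\end{abstract}

\maketitle

\section{Introduction}

A tropical matrix with real entries acts on $\R^n$ by a map which preserves the order and commutes with the addition of constants. Maps with these two properties are called \emph{topical}. Besides tropical matrices, they include positive matrices written in logarithmic coordinates, the Bellman operators of Markov decision processes and the Shapley operators of zero-sum games. They are the basic objects of nonlinear Perron--Frobenius theory (see \cite{AGV,LN}).

For tropical matrices, the subgroup structure is well understood. Izhakian, Johnson and Kambites \cite{IJK} proved that a maximal subgroup of real tropical matrices is the direct product of $\R$ with a finite group, and embeds in a group of tropical monomial matrices. Allowing the entry $-\infty$, Shitov \cite{Shitov} proved the conjecture of Johnson and Kambites \cite{JK} that a group of $n\times n$ tropical matrices has a torsion free abelian subgroup of index at most $n!$, and Aird \cite{Aird} classified the maximal subgroups. Flor \cite{Flor} had obtained parallel results for nonnegative matrices. The aim of this paper is to determine the subgroup structure when linearity is dropped altogether. The problem turns out to be that of describing the isometry group of an arbitrary subset of a finite dimensional normed space. Its difficulty is that such isometries need not be affine, and need not extend to the ambient space.

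The article has six further sections. Section~\ref{sec_prelim} contains definitions and the results we quote. In Section~\ref{sec_idem} we identify groups of topical maps with isometry groups of subsets of $\R^n$. In Section~\ref{sec_descent} we prove a descent principle, which says that an orbit of isometries in a finite dimensional normed space can never be distorted. Section~\ref{sec_bounded} applies the same idea at small scales, to show that compact orbits are manifolds. We deduce that every bounded orbit of a nonexpansive map, for any finite dimensional norm or Hilbert metric, is asymptotic to a rotation of a finite union of tori.

In Section~\ref{sec_linear} we construct, for any closed subset of a finite dimensional normed space, an affine isometric action of its isometry group on a subspace. This action has compact kernel and the same displacements up to a sublinear error, which is bounded when the norm is polyhedral. In particular, every discrete group acting properly on such a subset is virtually abelian.

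Section~\ref{sec_topical} contains the tropical results. Every group of topical maps of $\R^n$ has a normal subgroup whose orbits have at most $n^n$ points, and whose quotient embeds in the group of $n\times n$ tropical monomial matrices. Conversely, every finitely generated group which is an extension of a subgroup of a power of a finite group by a virtually abelian group occurs in some dimension. Thus the conclusion of the Johnson--Kambites conjecture fails for topical maps, but it holds, with the same bound $n!$, modulo a locally finite normal subgroup. That subgroup is finite for semialgebraic maps, and is not needed for convex maps.

The closest nonlinear results known to us concern bounded orbits of a single map. Their limit sets are compact abelian groups, by an argument going back to Dafermos and Slemrod \cite{DS}. For polyhedral norms the limit sets are finite, by work of Weller, Sine, Nussbaum and others (see \cite[Chapter~4]{LN}); we borrow the proof of Blokhuis and Wilbrink \cite{BW}. Strictly convex norms and differentiable flows are treated in \cite{LvG} and \cite{DuS}. Our descent principle exploits nearly collinear triples, as does the proof by Le Donne, Rajala and Walsberg \cite{LRW} that infinite snowflakes have no isometric embedding in a finite dimensional normed space.

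Some questions are left open. We do not know whether the error in Section~\ref{sec_linear} is bounded for every norm, we do not treat unbounded orbits in general Hilbert geometries, and we have not tried to optimise the bound $n^n$.

\section{Preliminaries}
\label{sec_prelim}

Throughout, $V$ is a finite dimensional real vector space with a \emph{gauge} $p$. By this we mean a subadditive, positively homogeneous function $p:V\to\R$ for which $\|v\|=\max(p(v),p(-v))$ is a norm. Every norm is a gauge, and $|p(u)-p(v)|\le\|u-v\|$ always holds. A gauge is \emph{polyhedral} if it is the maximum of finitely many linear functionals. A map $f$ is \emph{nonexpansive} if $p(fx-fy)\le p(x-y)$ for all $x$ and $y$.

The tropical gauge on $\R^n$ is $\tp(v)=\max_i v_i$, and its associated norm is the supremum norm. For $c\in\R$, we write $x+c$ for the result of adding $c$ to each coordinate of $x$. A map $f:\R^n\to\R^n$ is \emph{topical} if it preserves the coordinatewise order and $f(x+c)=f(x)+c$. This is equivalent to being nonexpansive for $\tp$ \cite[Proposition~1.1]{GK}. The topical maps form a semigroup $\Top_n$ under composition. We write $\GL_n(\trop)$ for the group of invertible tropical matrices. These are the monomial matrices, which act by $x\mapsto(x_{\sigma(i)}+a_i)_i$ with $\sigma\in S_n$ and $a\in\R^n$. Thus $\GL_n(\trop)\cong\R\wr S_n$.

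For a nonempty set $X\subseteq V$, let $\Isom(X)$ be the group of bijections $g:X\to X$ with $p(gx-gy)=p(x-y)$ for all $x,y\in X$. These also preserve the norm distance, and they extend uniquely to the closure of $X$. Having chosen a base point $x\in X$, we put
$$|g|=\|gx-x\|\qquad\text{and}\qquad \ell(g)=p(gx-x).$$
Both functions are subadditive, and a change of base point alters them by a bounded amount. If $X$ is closed then, by the Arzel\`a--Ascoli theorem, $\Isom(X)$ is a locally compact group in the compact-open topology, and each set $\{g:|g|\le R\}$ with $R>0$ is a compact neighbourhood of the identity. We refer to \cite{CH} for this, and for quasi-isometries and the \v{S}varc--Milnor lemma in locally compact groups.

A locally compact group generated by a compact symmetric identity neighbourhood $S$ has \emph{polynomial growth} if the Haar measure of $S^m$ is bounded by a polynomial in $m$. We need the following extension of Gromov's theorem \cite{Gromov}, and a nonembedding theorem.

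\begin{theorem}[Losert \cite{Losert2,Losert3}]
\label{thm_losert}
A compactly generated locally compact group of polynomial growth has a compact normal subgroup whose quotient is isomorphic to a closed cocompact subgroup of $M\rtimes K$, where $M$ is a connected, simply connected nilpotent Lie group and $K$ is a compact group.
\end{theorem}

\begin{theorem}[Pauls \cite{Pauls}]
\label{thm_pauls}
A nonabelian connected, simply connected nilpotent Lie group with a left invariant Riemannian metric has no quasi-isometric embedding in a Euclidean space.
\end{theorem}

We shall also use an elementary fact about finite extensions.

\begin{lemma}
\label{lem_finiteby}
Let $N$ be a finite normal subgroup of a group $H$ with $H/N\cong\R^a\times\Z^b$. Then $H$ has a torsion free abelian subgroup of finite index.
\end{lemma}

\begin{proof}
Let $m=|N|$. The centraliser $C$ of $N$ has finite index in $H$, so its image $A$ in $H/N$ is again isomorphic to $\R^a\times\Z^b$. Commutators in $C$ lie in the central subgroup $N\cap C$, whence $[g^m,h]=[g,h]^m=1$ for $g,h\in C$. The preimage $B$ of $mA$ in $C$ is therefore abelian, with torsion subgroup $N\cap C$. The $m$th powers in $B$ form a torsion free subgroup. It has finite index because its image $m^2A$ has finite index in $A$.
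\end{proof}

\section{Idempotents and isometry groups}
\label{sec_idem}

The identity of a subgroup of a semigroup may be any idempotent $e$. The largest subgroup with identity $e$ is denoted by $H_e$. Our first observation is the nonlinear counterpart of \cite[Theorem~3.4]{IJK}.

\begin{proposition}
\label{prop_H}
Let $e$ be an idempotent in the semigroup of nonexpansive maps of $V$. Then $X=e(V)$ is closed, and restriction to $X$ is an isomorphism $H_e\to\Isom(X)$.
\end{proposition}

\begin{proof}
The set $X$ is the fixed point set of $e$, so it is closed. An element $g=ege$ of $H_e$ and its inverse restrict to mutually inverse nonexpansive maps of $X$, which must be isometries. The inverse of restriction is $\phi\mapsto\phi e$.
\end{proof}

In the tropical case there is a converse. The idempotent we use is the projection onto the ambitropical hull studied by Akian, Gaubert and Vannucci \cite{AGV}.

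\begin{proposition}
\label{prop_hull}
Let $X$ be a nonempty subset of $(\R^n,\tp)$. There is an idempotent $e\in\Top_n$ such that $\Isom(X)$ embeds in $H_e$. If $X$ is finite, then $e$ can be chosen piecewise linear with finitely many pieces.
\end{proposition}

\begin{proof}
Define
$$P(y)=\sup_{x\in X}\bigl(x-\tp(x-y)\bigr),\qquad Q(y)=\inf_{x\in X}\bigl(x+\tp(y-x)\bigr).$$
Then $P(y)\le y\le Q(y)$, and $P$ and $Q$ are topical maps fixing $X$ pointwise. Put $e=PQ$, which is piecewise linear if $X$ is finite.

Let $f$ be any topical map fixing $X$ pointwise. Nonexpansiveness gives $Qf\le Q$ and $f\ge Pf\ge P$. In particular $PP=P$. It follows that $efe=PQ(fe)\le PQ=e$ and $efe=(ef)e\ge Pe=e$. Hence
\begin{equation}
\label{eq_rigid}
efe=e,
\end{equation}
and taking $f$ to be the identity shows that $e$ is idempotent.

For $\phi\in\Isom(X)$, let $P_\phi(y)=\sup_{x\in X}(\phi x-\tp(x-y))$. For every $x_0\in X$ this is at most $\phi x_0+\tp(y-x_0)$, so $P_\phi$ is a topical map extending $\phi$. Put $\hat\phi=eP_\phi e$. By \eqref{eq_rigid}, the products of $\hat\phi$ and $\widehat{\phi^{-1}}$ in either order equal $e$, so $\hat\phi\in H_e$. Again by \eqref{eq_rigid}, the only element of $H_e$ fixing $X$ pointwise is $e$. Thus $\hat\phi$ is the unique extension of $\phi$ in $H_e$, and $\phi\mapsto\hat\phi$ is an injective homomorphism.
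\end{proof}

\section{A descent principle}
\label{sec_descent}

Call a metric $d$ on a convex set $D\subseteq V$ \emph{projective} if it is bi-Lipschitz equivalent to the norm on each compact subset, and $d(x,z)=d(x,w)+d(w,z)$ whenever $w$ lies on the segment $[x,z]$. Norms are projective, and so is the Hilbert metric of a bounded convex domain. The \emph{direction} of a nonzero vector $v$ is $v/\|v\|$.

\begin{lemma}
\label{lem_angle}
Let $d$ be a projective metric on a convex set, satisfying $L^{-1}\|u-v\|\le d(u,v)\le L\|u-v\|$ throughout. Suppose that $0<\|y-x\|\le\|z-x\|$, and that the directions of $y-x$ and $z-x$ differ by at most $1/(2L^2)$ in norm. Then
$$d(y,z)\le d(x,z)-\frac{\|y-x\|}{2L}.$$
\end{lemma}

\begin{proof}
Let $r=\|y-x\|$, and take $w\in[x,z]$ with $\|w-x\|=r$. Then $d(y,w)\le r/(2L)$, while $d(w,z)=d(x,z)-d(x,w)\le d(x,z)-r/L$.
\end{proof}

The next result makes no assumption on the generation of the group.

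\begin{proposition}
\label{prop_descent}
Let $X\subseteq V$ and $G\le\Isom(X)$, and fix a base point $x\in X$. There are a finite set $F\subseteq G$ and a number $R$ such that, whenever $g\in G$ and $|g|>R$, some $s\in F$ satisfies $|s^{-1}g|\le|g|-1$.
\end{proposition}

\begin{proof}
If not, we can successively choose $g_1,g_2,\ldots\in G$ such that $2\le|g_1|\le|g_2|\le\cdots$ and $|g_k^{-1}g_m|>|g_m|-1$ for all $k<m$. The unit sphere of $V$ is compact, so for some $k<m$ the directions of $g_kx-x$ and $g_mx-x$ differ by at most $1/2$. Lemma~\ref{lem_angle} with $L=1$ gives
$$|g_k^{-1}g_m|=\|g_mx-g_kx\|\le|g_m|-\tfrac12|g_k|\le|g_m|-1,$$
a contradiction.
\end{proof}

\begin{corollary}
\label{cor_growth}
Let $X\subseteq V$ be closed and $x\in X$. Then $G=\Isom(X)$ is compactly generated and has polynomial growth, and $g\mapsto gx$ is a quasi-isometric embedding of $G$, with a word metric, in $V$.
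\end{corollary}

\begin{proof}
Enlarge $R$ so that $R\ge1$ and the compact symmetric set $S=\{g:|g|\le R\}$ contains $F$. Repeated use of Proposition~\ref{prop_descent} expresses any $g$ as a product of at most $|g|+1$ elements of $S$. Conversely, $|g|\le Rm$ for $g\in S^m$. Hence $S$ generates $G$ and the orbit map is a quasi-isometric embedding.

Let $g_1x,\ldots,g_kx$ be a maximal $1$-separated subset of $S^mx$. These points lie in a ball of radius $Rm$, so $k=O(m^{\dim V})$. Since $S^m\subseteq g_1S\cup\cdots\cup g_kS$, the growth is polynomial.
\end{proof}

\section{Bounded orbits}
\label{sec_bounded}

At small scales, Lemma~\ref{lem_angle} rules out Cantor sets and solenoids as orbits.

\begin{theorem}
\label{thm_lie}
Let $d$ be a projective metric on $D$, let $Y\subseteq D$ be compact, and let $K$ be a closed subgroup of the isometry group of $(Y,d)$ acting transitively. Then $K$ is a compact Lie group, and hence $Y$ is a compact manifold, possibly disconnected.
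\end{theorem}

\begin{proof}
The group $K$ is compact. By the Peter--Weyl theorem, each identity neighbourhood contains a closed normal subgroup whose quotient is a Lie group. The family $\mathcal N$ of such subgroups is closed under finite intersections. Suppose that $K$ is not a Lie group, and fix $x\in Y$. Every member of $\mathcal N$ is then nontrivial. None of them fixes $x$, since a normal subgroup fixing $x$ would fix all of $Y$.

We construct $K=N_1\ge N_2\ge\cdots$ in $\mathcal N$, and points $y_k\in N_kx\setminus\{x\}$, such that
\begin{equation}
\label{eq_nearest}
d(z,y_k)\ge d(x,y_k)\qquad\text{for all } z\in N_{k+1}x.
\end{equation}
Given $N_k$, pick $y\in N_kx\setminus\{x\}$. Choose $N_{k+1}\le N_k$ in $\mathcal N$ so that $N_{k+1}x$ omits $y$ and has diameter less than $1/k$. Let $h\in N_{k+1}$ minimise $d(hx,y)$. Then $y_k=h^{-1}y$ has the required properties.

Let $L$ be a bi-Lipschitz constant on the convex hull of $Y$. Since $y_k\to x$, there are $k<m$ such that $\|y_m-x\|\le\|y_k-x\|$ and the directions of these two vectors differ by at most $1/(2L^2)$. Lemma~\ref{lem_angle} gives $d(y_m,y_k)<d(x,y_k)$. This contradicts \eqref{eq_nearest}, because $y_m\in N_{k+1}x$.
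\end{proof}

\begin{corollary}
\label{cor_quasiperiodic}
Let $d$ be a projective metric on $D$, and let $f$ be a self-map of a subset of $D$ which does not increase $d$. Suppose that the orbit of $x$ has compact closure in $D$. Then there are a group $A$ which is the product of a torus and a finite abelian group, an element $a\in A$, and a homeomorphism $\iota$ from $A$ onto the set of limit points of the sequence $(f^kx)$, such that
$$d\bigl(f^kx,\iota(a^k)\bigr)\to0\qquad\text{as } k\to\infty.$$
\end{corollary}

\begin{proof}
Extend $f$ continuously to the closure of the orbit, and let $Y$ be the set of limit points. Then $f(Y)=Y$. A surjective nonexpansive self-map of a compact metric space is an isometry, so $a=f|_Y$ is an isometry. Let $A$ be the closure of the group it generates.

Choose $k_j\to\infty$ such that $f^{k_j}x\to y\in Y$ and $a^{k_j}\to b\in A$, and put $z=b^{-1}y$. The distances $d(f^kx,a^kz)$ are nonincreasing and tend to zero along $(k_j)$, so they tend to zero. It follows that $Y=Az$. By Theorem~\ref{thm_lie}, $A$ is a compact abelian Lie group, and so has the stated form. A faithful transitive action of an abelian group is free, so $\iota(c)=cz$ is a homeomorphism.
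\end{proof}

For the tropical gauge, bounded orbits are finite. The following is the argument of Blokhuis and Wilbrink \cite{BW}, adapted from the supremum norm to $\tp$.

\begin{proposition}
\label{prop_finite}
Let $Y$ be a bounded subset of $(\R^n,\tp)$ on which $\Isom(Y)$ is transitive. Then $Y$ has at most $n^n$ points.
\end{proposition}

\begin{proof}
First, $\tp(y-x)>0$ for distinct $x,y\in Y$. Otherwise, writing $y=gx$, we would have $x\ge gx\ge g^2x\ge\cdots$ with steps of constant positive norm, contradicting boundedness.

Call $y_1,\ldots,y_m$ a \emph{chain} if each step $\tp(y_{j+1}-y_j)$ is positive and the steps add up to $\tp(y_m-y_1)$. The latter condition says that some coordinate $i$ attains the maximum in every step; call such an $i$ a \emph{colour} of the chain. Fix $\varepsilon>0$ and $x\in Y$. Among chains whose steps are all at least $\varepsilon$, take one with the greatest number $m$ of points. For each $j\le m$, an isometry carries it to a chain $C_j$ with $j$th point $x$. If $j<k$ and $C_j$ and $C_k$ had a common colour, then following $C_k$ up to $x$ and $C_j$ afterwards would give such a chain with $k+m-j>m$ points. Thus $m\le n$. As $\varepsilon$ was arbitrary, every chain has at most $n$ points.

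Let $h_i(x)\in\{1,\ldots,n\}$ be the greatest number of points in a chain of colour $i$ ending at $x$. If $x\ne y$, then $x,y$ is a chain of some colour $i$, and $h_i(y)>h_i(x)$. Hence $(h_1,\ldots,h_n)$ is injective.
\end{proof}

\section{A reduction to affine isometries}
\label{sec_linear}

We can now prove the rigidity theorem. An error term $o(r)$ below means a quantity which, for each $\varepsilon>0$, is bounded in absolute value by $\varepsilon r+C_\varepsilon$.

\begin{theorem}
\label{thm_linear}
Let $X$ be a nonempty closed subset of $(V,p)$ and let $G=\Isom(X)$. There are a linear subspace $W\subseteq V$ and a continuous, proper, cocompact action $\rho$ of $G$ by affine isometries of $(W,p)$ such that, for each $x\in X$,
\begin{equation}
\label{eq_disp}
p(gx-x)=p\bigl(\rho(g)0\bigr)+o(\|gx-x\|).
\end{equation}
The kernel of $\rho$ is compact, and acts on each of its orbits in $X$ through a compact Lie group.
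\end{theorem}

\begin{proof}
We first find a Euclidean action. By Corollary~\ref{cor_growth}, Theorem~\ref{thm_losert} applies to $G$. Give the resulting nilpotent group $M$ a left invariant Riemannian metric which is also $K$-invariant. Then $M\rtimes K$ acts properly and transitively by isometries on $M$, and $G$ acts properly and cocompactly. By the \v{S}varc--Milnor lemma, the orbit map $G\to M$ is a quasi-isometry. Corollary~\ref{cor_growth} now gives a quasi-isometric embedding of $M$ in $V$, so $M$ is abelian by Theorem~\ref{thm_pauls}. Thus $M$ is a Euclidean space, with norm $|\cdot|_2$ say, and $G$ acts on it by
$$\rho(g)u=L(g)u+\tau(g),$$
where $L(g)$ is orthogonal.

For each $u\in M$ choose $g_u\in G$ with $\tau(g_u)$ at uniformly bounded distance from $u$, and put $\Phi(u)=g_ux$. There is a constant $C$ such that, for all $u,v\in M$ and $g\in G$,
\begin{gather}
C^{-1}|u-v|_2-C\le\|\Phi(u)-\Phi(v)\|\le C|u-v|_2+C, \label{eq_qi}\\
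\|\Phi(\rho(g)u)-g\Phi(u)\|\le C,\qquad \|\Phi(\tau(g))-gx\|\le C. \label{eq_equi}
\end{gather}

Next we find an invariant gauge on $M$. Define
$$\varphi(u)=\sup_{w\in M}p\bigl(\Phi(w+u)-\Phi(w)\bigr).$$
This function is subadditive, $\varphi(0)=0$, and $|\varphi(u)-\varphi(v)|\le C|u-v|_2+C$ by \eqref{eq_qi}. By Fekete's lemma and this estimate, $q(u)=\lim_{r\to\infty}\varphi(ru)/r$ exists, uniformly for $u$ in the unit sphere. So $q$ is positively homogeneous and $\varphi(u)=q(u)+o(|u|_2)$. We claim that
\begin{equation}
\label{eq_uniform}
p\bigl(\Phi(w+u)-\Phi(w)\bigr)=q(u)+o(|u|_2)\qquad\text{uniformly in } w.
\end{equation}

Given $\varepsilon>0$, let $G_\varepsilon$ be the set of $g$ for which $L(g)$ is within $\varepsilon$ of the identity in operator norm. Since $L(G)$ is totally bounded, $G=G_\varepsilon T$ for a finite set $T$. Consequently there is a number $R_\varepsilon$ such that every $w\in M$ lies within $R_\varepsilon$ of $\rho(g)0$ for some $g\in G_\varepsilon$. For this $g$, the point $w+u$ lies within $R_\varepsilon+\varepsilon|u|_2$ of $\rho(g)u$. As $g$ is an isometry of $X$, \eqref{eq_qi} and \eqref{eq_equi} give
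$$\bigl|p\bigl(\Phi(w+u)-\Phi(w)\bigr)-p\bigl(\Phi(u)-\Phi(0)\bigr)\bigr|\le C\varepsilon|u|_2+2CR_\varepsilon+4C.$$
Every term of the supremum defining $\varphi(u)$ is therefore within twice this amount of $\varphi(u)$, which proves \eqref{eq_uniform}.

For fixed $g$ and $u$, \eqref{eq_equi} shows that $p(\Phi(\rho(g)(ru))-\Phi(\rho(g)0))$ and $p(\Phi(ru)-\Phi(0))$ differ by at most $2C$. Dividing by $r$ and using \eqref{eq_uniform}, we obtain $q(L(g)u)=q(u)$. Taking $w=0$ and $u=\tau(g)$ in \eqref{eq_uniform}, we also obtain
\begin{equation}
\label{eq_q}
p(gx-x)=q(\tau(g))+o(|g|).
\end{equation}

It remains to place $(M,q)$ inside $(V,p)$. By \eqref{eq_qi} and a diagonal argument, the maps $u\mapsto\Phi(ru)/r$ converge pointwise, along some sequence $r\to\infty$, to a bi-Lipschitz embedding $\Psi:M\to V$. By \eqref{eq_uniform}, $p(\Psi(w+u)-\Psi(w))=q(u)$ for all $w$ and $u$. Rademacher's theorem provides a point at which $\Psi$ is differentiable. The derivative $J$ at this point is an injective linear map with $p(Ju)=q(u)$. Let $W=J(M)$ and transport $\rho$ to $W$. The action then preserves $p$, and \eqref{eq_q} becomes \eqref{eq_disp}. The kernel is compact because the action is proper, and the last assertion follows from Theorem~\ref{thm_lie}.
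\end{proof}

\begin{corollary}
\label{cor_bieberbach}
Let a group $\Gamma$ act by isometries on a subset $X$ of a finite dimensional normed space $V$. Suppose that, for some $x\in X$, the set $\{\gamma:\|\gamma x-x\|\le R\}$ is finite for every $R$. Then $\Gamma$ has a subgroup of finite index isomorphic to $\Z^r$, where $r\le\dim V$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm_linear} to the closure of $X$. By \eqref{eq_qi} and \eqref{eq_equi}, $\Gamma$ maps with finite kernel onto a discrete group of Euclidean motions in dimension at most $\dim V$. By Bieberbach's theorem, this image has a free abelian subgroup of finite index and of rank at most $\dim V$. Now apply Lemma~\ref{lem_finiteby}.
\end{proof}

Here it matters that distances are preserved exactly. By Assouad's theorem \cite{Assouad}, the square root of a word metric on any finitely generated nilpotent group has a bi-Lipschitz embedding in a Euclidean space, so the corollary fails for uniformly bi-Lipschitz actions.

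For polyhedral gauges the error term can be made bounded, as in Burago's theorem on periodic metrics \cite{Burago}. Suppose that $p=\max(\lambda_1,\ldots,\lambda_n)$ with each $\lambda_i$ linear. The linear functionals $\chi$ on $W$ with $\chi\le p$ form the convex hull of the restrictions of the $\lambda_i$. Let $\chi_1,\ldots,\chi_r$ be the vertices of this polytope. Then $r\le n$ and $p=\max_k\chi_k$ on $W$. The $\chi_k$ separate the points of $W$, and every linear isometry of $(W,p)$ permutes them. In particular, the subgroup $G_0$ of elements acting on $W$ by translations has index at most $r!$ in $G$.

\begin{theorem}
\label{thm_bounded}
If $p$ is polyhedral, then the error term in \eqref{eq_disp} is bounded independently of $g$.
\end{theorem}

\begin{proof}
Multiplying $g$ on the right by a fixed element changes $\ell(g)$ and $p(\tau(g))$ by bounded amounts, where $\tau(g)=\rho(g)0$. So it suffices to consider $G_0$, on which $\tau$ is a homomorphism. For $g\in G_0$ put
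$$\delta_k(g)=\ell(g)-\chi_k(\tau(g)),\qquad \Delta(g)=\min_k\delta_k(g)=\ell(g)-p(\tau(g)).$$
Each $\delta_k$ is subadditive, and $\Delta(g)=o(|g|)$. Since $m\ell(g)\ge\ell(g^m)=mp(\tau(g))+o(m)$, we have $\Delta\ge0$. We must bound $\Delta$ above.

Let $b_i(g)=\ell(g)-\lambda_i(gx-x)\ge0$, and let $B=\{g\in G_0:\Delta(g)\ge2\}$. Every subset of $\N^n$ has finitely many minimal elements. Applying this to the integer parts of the vectors $(b_i(g))_i$, we find a finite set $F\subseteq B$ such that for each $g\in B$ there is $s\in F$ with $b_i(s)\le b_i(g)+1$ for all $i$. For such an $s$,
\begin{equation}
\label{eq_step}
\ell(s^{-1}g)=\max_i\lambda_i(gx-sx)\le\ell(g)-\ell(s)+1.
\end{equation}
Hence $\delta_k(s^{-1}g)\le\delta_k(g)-\delta_k(s)+1\le\delta_k(g)-1$ for all $k$, and so $\Delta(s^{-1}g)\le\Delta(g)-1$.

Repeating this step, we can write any $g\in G_0$ as $hg'$, where $h=s_1\cdots s_m$ with $m\ge0$, each $s_j\in F$, and $\Delta(g')<2$. Subadditivity and \eqref{eq_step} give
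$$\ell(h)\ge\ell(g)-\ell(g')\ge\ell(s_1)+\cdots+\ell(s_m)-m.$$
It follows that $\delta_k(h)\ge\sum_j\delta_k(s_j)-m\ge m$ for all $k$, that is, $\Delta(h)\ge m$. On the other hand $|h|=O(m)$, so $\Delta(h)=o(m)$. Thus $m$ is bounded independently of $g$, and $h$ lies in a fixed finite set. Choosing $k$ with $\delta_k(g')<2$, we conclude that $\Delta(g)\le\delta_k(h)+2$ is bounded.
\end{proof}

\section{Groups of topical maps}
\label{sec_topical}

Combining the previous sections gives the structure of an arbitrary subgroup of $\Top_n$.

\begin{theorem}
\label{thm_main}
Let $G$ be a subgroup of $\Top_n$ with identity $e$, and let $X=e(\R^n)$. For some $r\le n$ there is a homomorphism $\mu:G\to\GL_r(\trop)$, with kernel $N$, such that:
\begin{itemize}
\item[(i)] for each $x\in X$, the difference between $\tp(gx-x)$ and the largest entry of $\mu(g)$ is bounded independently of $g$;
\item[(ii)] every orbit of $N$ in $X$ has at most $n^n$ points, so that $N$ embeds in a direct power of the symmetric group $S_{n^n}$ and is locally finite;
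\item[(iii)] $G/N$ has a torsion free abelian normal subgroup of index at most $n!$.
\end{itemize}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop_H} we may regard $G$ as a subgroup of $\Isom(X)$. Take $\rho$ and $\chi_1,\ldots,\chi_r$ as in Section~\ref{sec_linear}. Define $\sigma_g\in S_r$ by $\chi_k\circ L(g)=\chi_{\sigma_g(k)}$, and let $\mu(g)$ be the monomial matrix given by
$$(\mu(g)z)_k=z_{\sigma_g(k)}+\chi_k(\tau(g)).$$
The identities $L(gh)=L(g)L(h)$ and $\tau(gh)=\tau(g)+L(g)\tau(h)$ show that $\mu$ is a homomorphism. It has the same kernel as $\rho$, because the $\chi_k$ separate points. The largest entry of $\mu(g)$ is $\tp(\tau(g))$, so (i) is Theorem~\ref{thm_bounded}. The orbits of $N$ are bounded, so Proposition~\ref{prop_finite} limits their size. Since $N$ acts faithfully on $X$, and a direct power of a finite group is locally finite, (ii) follows. Part (iii) holds because $G/N$ embeds in $\R\wr S_r$.
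\end{proof}

We call $X$ \emph{projectively bounded} if it lies within bounded distance of the line of constant vectors. This holds for the image of any tropical matrix with real entries. The direct product decomposition and the common eigenvector found in \cite{IJK} need only this hypothesis.

\begin{corollary}
Let $e\in\Top_n$ be an idempotent whose image $X$ is projectively bounded. Then $H_e\cong\R\times N$, where every orbit of $N$ in $X$ has at most $n^n$ points. Moreover, there is $z\in X$ such that $gz-z$ is a constant vector for every $g\in H_e$.
\end{corollary}

\begin{proof}
We have $\tp(\tau(g^{-1}))=\tp(-\tau(g))$. By Theorem~\ref{thm_bounded},
$$\tp(\tau(g))+\tp(-\tau(g))=\tp(gx-x)+\tp(x-gx)+O(1),$$
and the right hand side is bounded. As $\rho$ is cocompact, $\tp(w)+\tp(-w)=0$ for all $w\in W$. So $\tp$ is linear on $W$, $r=1$, and $\mu$ is a homomorphism to $\R$. The maps $e+c$ with $c\in\R$ form a central subgroup of $H_e$. By Theorem~\ref{thm_main}(i), the homomorphism $c\mapsto\mu(e+c)-c$ is bounded, and hence zero. Therefore $H_e\cong\R\times N$.

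For $x\in X$, the point $z=e(\sup Nx)$ is the least element of $X$ lying above the orbit $Nx$. Since $N$ acts on $X$ by order automorphisms preserving this orbit, it fixes $z$. The factor $\R$ adds constants to $z$.
\end{proof}

For finitely generated groups, Theorem~\ref{thm_main} has a converse.

\begin{theorem}
\label{thm_classify}
Let $G$ be a finitely generated group. The following are equivalent:
\begin{itemize}
\item[(i)] $G$ is isomorphic to a subgroup of $\Top_n$ for some $n$;
\item[(ii)] $G$ acts faithfully by isometries on a subset of $\R^m$ with the supremum norm, for some $m$;
\item[(iii)] $G$ has a normal subgroup $N$ such that $N$ embeds in a direct power of a finite group and $G/N$ is virtually abelian.
\end{itemize}
\end{theorem}

\begin{proof}
Theorem~\ref{thm_main} shows that (i) implies (iii). The map $x\mapsto(x,-x)$ carries the supremum norm on $\R^m$ to the gauge $\tp$ on $\R^{2m}$, so (ii) implies (i) by Proposition~\ref{prop_hull}.

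Assume (iii) and put $A=G/N$. We use the theorem of Krasner and Kaloujnine \cite{KK}, that a group with normal subgroup $H$ and quotient $Q$ embeds in the unrestricted wreath product $H^Q\rtimes Q$. Applied to a free abelian normal subgroup of finite index in $A$, it shows that $A$ embeds in $\Z\wr S_d$ for some $d$. The latter group acts isometrically on $\R^d$, and the point $(1,2,\ldots,d)/(d+1)$ has trivial stabiliser. After rescaling, $A$ acts simply transitively by isometries on a set $U\subseteq\Z^d$.

Being countable, $N$ embeds in a countable power $F^{\N}$ of a finite group $F$. Let $\{v_f:f\in F\}$ be the standard basis of $\R^F$, and put
$$Y=\{(2^{-k},\,2^{-k-1}v_f):k\ge0,\ f\in F\}\subseteq\R\times\R^F.$$
The distance between points on levels $k<l$ is $2^{-k}-2^{-l}$, whatever their second components. So $F^{\N}$ acts faithfully by isometries on $Y$, the $k$th factor permuting the $k$th level by left multiplication. The diameter of $Y$ is at most $1$. Hence the distance between points $(u,y)$ and $(u',y')$ of $U\times Y$ with $u\ne u'$ is $\|u-u'\|$. We may therefore act independently on each fibre $\{u\}\times Y$, and $(F^{\N})^A\rtimes A$ acts faithfully by isometries on $U\times Y$. This group contains a copy of $G$, which proves (ii).
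\end{proof}

For example, the lamplighter group $\Z/2\wr\Z$ acts on $\Z\times\{0,1\}\subseteq\R^2$, and so is a subgroup of $\Top_4$ which is not virtually abelian. Such examples cannot come from semialgebraic maps, a class which contains the Shapley operators of games with finitely many actions.

\begin{theorem}
\label{thm_semialg}
Let $e\in\Top_n$ be an idempotent with semialgebraic image. Then $H_e$ has a torsion free abelian subgroup of finite index.
\end{theorem}

\begin{proof}
Let $X$ be the image and let $N$ be the kernel of $\rho$. Since $\rho$ is proper, $G_0/N$ is isomorphic to a closed subgroup of $W$, and so has the form $\R^a\times\Z^b$. By Lemma~\ref{lem_finiteby}, it suffices to prove that $N$ is finite.

The set $X$ has a finite stratification into connected manifolds, in which the frontier of each stratum is a union of strata of smaller dimension \cite[Section~9.1]{BCR}. The strata lying in the closure of no other stratum are open in $X$, and their union is dense. Let $X^\circ$ be the set of points having a neighbourhood in $X$ homeomorphic to a Euclidean space. It is open, dense and $N$-invariant. Each of its components contains one of these open strata, so there are finitely many components. A subgroup $N_0$ of finite index in $N$ preserves all of them.

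Let $Y$ be a component. The elements of $N_0$ have finite order. By Newman's theorem \cite{Newman}, a nontrivial periodic homeomorphism of a connected manifold has nowhere dense fixed point set. If $N_0$ induced $n^n+1$ different maps on $Y$, then some point of $Y$ would have different images under all of them, contrary to Theorem~\ref{thm_main}(ii). So $N_0$ induces a finite group on each component. It acts faithfully on the dense set $X^\circ$, and is therefore finite.
\end{proof}

The index here cannot be bounded in terms of $n$, even for piecewise linear maps. Indeed, $(S_4)^k$ acts isometrically on the finite set $\{1,\ldots,k\}\times\{0,1\}^2\subseteq\R^3$, so by Proposition~\ref{prop_hull} it embeds in $H_e$ for a piecewise linear idempotent $e\in\Top_6$.

We finish with maps whose coordinates are convex functions, for which the embedding theorem of \cite{IJK} holds with no kernel. The first half of the proof follows the convex spectral theorem of Akian and Gaubert \cite{AG}.

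\begin{theorem}
\label{thm_convex}
Let $G$ be a subgroup of $\Top_n$ consisting of convex maps, with identity $e$ and $X=e(\R^n)$. Projection onto a suitable set of $r$ coordinates maps $X$ isometrically onto a convex subset of $\R^r$, and identifies $G$ with a subgroup of $\GL_r(\trop)$.
\end{theorem}

\begin{proof}
The set $S=\{z:e(z)\le z\}$ contains $X$, is convex, and is closed under coordinatewise minimum and the addition of constants. Let $I$ be the set of indices $i$ with $e(z)_i=z_i$ for all $z\in S$, and let $\pi:\R^n\to\R^I$ be the projection. Then $\pi(X)=\pi(S)$.

Fix $x\in X$. Taking subgradients, we find a matrix $A$ with $e(z)\ge x+A(z-x)$ for all $z$, the product being the classical one. Since $e$ is topical, $A$ is stochastic. For $z\in S$, the vector $u=z-x$ satisfies $u\ge e(z)-x\ge Au$. Pairing with a stationary distribution which is positive on all recurrent states of $A$, we see that equality holds at those states. Hence they belong to $I$. Also, the set of states at which $u$ is least is closed under transitions of $A$, so it contains a recurrent state. It follows that $\tp(x-z)=\tp(\pi x-\pi z)$. Thus $\pi$ is an isometry from $X$ onto the convex set $Y=\pi(S)$.

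Each $g\in G$ induces an isometry $\bar g$ of $Y$. If $x,y\in X$ and $z=\theta x+(1-\theta)y$ with $0\le\theta\le1$, then $\pi z=\pi e z$ and
$$\bar g(\pi z)=\pi(gez)=\pi(gz)\le\theta\,\bar g(\pi x)+(1-\theta)\,\bar g(\pi y).$$
Let $w$ denote the right hand side. The same argument for $g^{-1}$ gives $\bar g^{-1}w\le\pi z$, and so $w\le\bar g(\pi z)$. Therefore $\bar g$ is affine. It extends uniquely to an affine isometry of the affine hull $y_0+L$ of $Y$, where $y_0$ is a relative interior point and $L$ is a subspace.

Looking at $Y$ near $y_0$, we see that $L$ is closed under minimum and contains the constants. Hence $L$ consists of the vectors which are constant on the blocks of some partition of $I$. Retaining one coordinate from each block identifies $y_0+L$ isometrically with $(\R^r,\tp)$. A linear isometry of this space permutes the coordinate functionals, so its affine isometries are exactly the elements of $\GL_r(\trop)$.
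\end{proof}

\begin{corollary}
Every group of convex topical maps of $\R^n$ has a torsion free abelian normal subgroup of index at most $n!$.
\end{corollary}

\end{document}
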